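\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[Real rational curves from elementary matrices]{Real Rational Curves
in Grassmannians\\ from Elementary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile proved that the parameterized rational curves in a Grassmannian
subject to the maximal number of codimension 1 Schubert conditions can all
be real. We give a short proof that uses only linear algebra, compactness,
and the implicit function theorem. Each solution is written as a product of
elementary matrices, indexed by a walk of particles on a circle. A division
algorithm shows that there are no other solutions, so their number is
derived along the way, without intersection theory.
\end{abstract}

\maketitle

\section*{Introduction}

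A question of Fulton~\cite{Fu} asks to what extent the solutions of an
enumerative problem can be made real. Sottile~\cite{So00} answered it for
parameterized rational curves in a Grassmannian subject to codimension 1
Schubert conditions: for suitable real conditions, every solution is real.
The number of solutions had been predicted by Vafa and
Intriligator~\cite{Va,In} and computed by Ravi, Rosenthal, and
Wang~\cite{RRW96,RRW98}.

Sottile's proof and its later versions~\cite{So01,So03} proceed by induction
over the Schubert varieties of a singular compactification of the space of
curves. They rest on the geometric Pieri formula of~\cite{RRW96,RRW98} for
these varieties, and on Bertram's description~\cite{Be} of the boundary of a
quot scheme. More is known for curves of degree zero. There, Eremenko and
Gabrielov~\cite{EG} build one real solution for each standard tableau by
successive perturbations, and appeal to Schubert's degree formula to see that
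they have found them all. Purbhoo~\cite{Pu} determines the leading terms of
these solutions, and Mukhin, Tarasov, and Varchenko~\cite{MTV} prove the much
deeper Shapiro conjecture.

We prove Sottile's theorem, in every degree, without any of these results.
We keep his conditions, but write the solutions as products of elementary
matrices. In these coordinates the equations become triangular in a limit,
and a product of invertible matrices cannot acquire a base point. Conversely,
every solution has this form, because its factors can be divided off one at
a time.

\section{Statement of results}

Let $m,p>1$ and $q\geq0$ be integers, and put $n:=m+p$ and $N:=mp+qn$.
Write ${\bf G}$ for the Grassmannian of $p$-planes in ${\mathbb C}^n$.
Given points $s_1,\dots,s_N\in{\mathbb P}^1$ and $m$-planes $L_1,\dots,L_N$,
a {\it solution} is a map $M\colon{\mathbb P}^1\to{\bf G}$ of degree $q$ with
$$
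  M(s_k)\cap L_k\ \neq\ \{0\}\qquad\mbox{for } k=1,\dots,N\,.
$$
The number found by Ravi, Rosenthal, and Wang is
\begin{equation}\label{eq:delta}
  \delta\ :=\ (-1)^{q(p+1)}N!\sum_{\nu_1+\cdots+\nu_p=q}
  \frac{\prod_{i<j}(j-i+n(\nu_j-\nu_i))}{\prod_{j=1}^p(m+j+n\nu_j-1)!}\ ,
\end{equation}
where the $\nu_j$ are nonnegative integers.\footnote{We give the sign as
in~\cite{So01}. The April 1999 preprint of~\cite{So00} has the misprint
$(-1)^{q(m+1)}$, which yields $-55$ for $(m,p,q)=(3,2,1)$.}
Our proof treats~\eqref{eq:delta} simply as the definition of $\delta$.

Fix a real $m$-plane $L$ with no vanishing Pl\"ucker coordinate, such as the
row space of the $m\times n$ Vandermonde matrix $(j^{i-1})$. Let
$D(t):={\rm diag}(t,t^2,\dots,t^n)$. For real numbers $t_1>\dots>t_N>0$ we
take, as in~\cite{So00,So03}, the real data
$$
  s_k\ :=\ t_k^{-n}\qquad\mbox{and}\qquad L_k\ :=\ D(t_k)L\,.
$$
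The following statement contains~\cite[Theorem~1]{So00}.

\begin{thm}\label{thm:real}
There is a $\rho\in(0,1)$ such that, whenever $t_{k+1}<\rho\,t_k$ for all
$k<N$, there are exactly $\delta$ solutions, and all of them are real.
\end{thm}

\section{Polynomials and walks}

Let $e_1,\dots,e_n$ be the standard basis of ${\mathbb C}^n$, with subscripts
read modulo $n$. The space $V:=\bigwedge^p{\mathbb C}^n$ has the basis
$e_\alpha=e_{\alpha_1}\wedge\dots\wedge e_{\alpha_p}$, where
$1\leq\alpha_1<\dots<\alpha_p\leq n$. Put $|\alpha|:=\sum_i(\alpha_i-i)$, and
let $e_{\min}$ and $e_{\max}$ be the unique basis vectors with $|\alpha|=0$
and $|\alpha|=mp$. The decomposable vectors, among which we count $0$, form a
closed cone in $V$. Wedging with a Pl\"ucker vector of $L$ gives a real
linear form $\ell$ on $V$ that vanishes on the Pl\"ucker vector of a
$p$-plane exactly when that plane meets $L$ nontrivially. All
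$\ell(e_\alpha)$ are nonzero, and we scale $\ell$ so that $\ell(e_{\min})=1$.

A map $M\colon{\mathbb P}^1\to{\bf G}$ of degree $q$ is the same as a
polynomial $F(s)=\sum_\alpha f_\alpha(s)e_\alpha$ of degree $q$, taken up to
a scalar, whose value at each $s\in{\mathbb C}$ is nonzero and decomposable.
We encode $F$ by
\begin{equation}\label{eq:z}
  z(x)\ :=\ x^{-\binom{p+1}{2}}D(x)F(x^n)
      \ =\ \sum_\alpha x^{|\alpha|}f_\alpha(x^n)\,e_\alpha\,.
\end{equation}
This polynomial $z=\sum_k z_kx^k$ determines $F$. It has degree at most $N$,
with $z_0\in{\mathbb C}e_{\min}$ and $z_N\in{\mathbb C}e_{\max}$. It is also
{\it admissible}, by which we mean that all its values are decomposable and
that each $z_k$ involves only those $e_\alpha$ with
$|\alpha|\equiv k\pmod n$.

\begin{lemma}\label{lem:top}
Let $z\neq 0$ be an admissible polynomial of degree $r$. Then $z_r$ is a
multiple of a single basis vector $e_\alpha$. If $e_\beta$ occurs in
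$z_{r-1}$, then $\beta$ is obtained from $\alpha$ by replacing $i+1$ with
$i$, for some $i\notin\alpha$ with $i+1\in\alpha$ (modulo $n$).
\end{lemma}

\begin{proof}
The vector $u(x):=x^rz(1/x)=z_r+xz_{r-1}+\cdots$ is decomposable for
$x\neq0$, and hence for $x=0$. By the congruence condition, $z_r$ is an
eigenvector of $D(\zeta)$, where $\zeta$ is a primitive $n$th root of unity.
Its plane is therefore invariant under $D(\zeta)$. This diagonal matrix has
distinct eigenvalues, so the plane is a coordinate plane, and
$z_r\in{\mathbb C}e_\alpha$ for some $\alpha$.

For small $x$, the plane of $u(x)$ is the row space of a matrix with the
identity in the columns $\alpha$ and entries $O(x)$ elsewhere. Thus the
coefficient of $e_\beta$ in $u(x)$ is $O(x^2)$ if $\beta$ has two or more
elements outside $\alpha$. So an $e_\beta$ occurring in $z_{r-1}$ has at most
one such element, and $|\beta|\equiv|\alpha|-1 \pmod n$ gives the claim.
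\end{proof}

In particular, $\ell(z(x))$ has the same degree as $z$. Now $z(1/t_k)$ is a
Pl\"ucker vector of $D(t_k)^{-1}M(s_k)$, so the $k$th condition on $M$ says
that $\ell(z(1/t_k))=0$. Hence $M$ is a solution if and only if $z$ can be
scaled so that
\begin{equation}\label{eq:main}
  \ell(z(x))\ =\ (1-t_1x)(1-t_2x)\cdots(1-t_Nx)\,.
\end{equation}
We identify a solution with this normalized $z$. It has degree $N$ and
constant term $e_{\min}$.

For $1\leq i\leq n$, the elementary matrix that sends $e_i$ to
$e_i+ae_{i+1}$ and fixes the other $e_j$ acts on $V$ as $1+aE_i$. Here
$E_ie_\alpha$ is obtained by substituting $e_{i+1}$ for the factor $e_i$, and
it is zero unless $i\in\alpha$ and $i+1\notin\alpha$. For $i<n$ the
substitution adds $1$ to $|\alpha|$. For $i=n$ it adds $1-n$ and introduces
the sign $(-1)^{p-1}$. It follows that multiplication by $1+axE_i$ preserves
admissibility. Its inverse is multiplication by $1-axE_i$.

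Given a word $w=(i_1,\dots,i_r)$ in the letters $1,\dots,n$, set
$$
  v_0\ :=\ e_{\min}\qquad\mbox{and}\qquad v_k\ :=\ E_{i_k}v_{k-1}\,.
$$
Each $v_k$ is zero or a signed basis vector. We call $w$ a {\it walk} if
$r=N$ and $v_N=\pm e_{\max}$. One may picture $p$ particles on a circle with
$n$ sites, one of which advances to a vacant site at each step. Since
$N=mp+qn$, every walk contains the letter $n$ exactly $q$ times.

Up to sign, the $E_i$ are the operators of Postnikov~\cite{Po}, and the walks
are the chains counted in~\cite{RRW96,RRW98}. We include the count, which is
a standard determinant for non-colliding particles (compare~\cite{Gr}).

\begin{lemma}\label{lem:count}
The number of walks is $\delta$.
\end{lemma}

\begin{proof}
Every walk has $v_N=(-1)^{q(p-1)}e_{\max}$. So their number is
$(-1)^{q(p-1)}N!$ times the coefficient of $x^Ne_{\max}$ in
$\exp(xT)e_{\min}$, where $T:=E_1+\dots+E_n$. As $T$ is the derivation
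induced by the cyclic shift $S\colon e_i\mapsto e_{i+1}$, we have
$\exp(xT)=\bigwedge^p\exp(xS)$. For $1\leq i,j\leq p$, the coefficient of
$e_{m+j}$ in $\exp(xS)e_i$ is
$\sum_{\nu\geq0}x^{m+j-i+n\nu}/(m+j-i+n\nu)!$, where $1/a!=0$ for $a<0$.
Expand the determinant of these series by linearity in each column $j$.
With $l_j:=m+j+n\nu_j-1$, its coefficient of $x^N$ is
$$
  \sum_{\nu_1+\cdots+\nu_p=q}\det\left(\frac{1}{(l_j-i+1)!}\right)
  \ =\ \sum_{\nu_1+\cdots+\nu_p=q}
  \frac{\prod_{i<j}(l_j-l_i)}{\prod_j l_j!}\ .
$$
The equality is Vandermonde's formula, since $l!/(l-i+1)!$ is a monic
polynomial in $l$ of degree $i-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}

Let $\epsilon:=(t_2/t_1,\dots,t_N/t_{N-1})$. The {\it scaled coefficients} of
a polynomial $z=\sum_k z_kx^k$ of degree at most $N$ are
$y_k:=z_k/(t_1\cdots t_k)$. In terms of these,~\eqref{eq:main} reads
\begin{equation}\label{eq:scaled}
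  \ell(y_k)\ =\ g_k(\epsilon)\ :=\ (-1)^k\sum_{j_1<\dots<j_k}
  \frac{t_{j_1}}{t_1}\cdots\frac{t_{j_k}}{t_k}\qquad(0\leq k\leq N)\,.
\end{equation}
Each $g_k$ is a real polynomial in $\epsilon$, and $g_k(0)=(-1)^k$.

Multiplying $z$ by $1+b_rt_rxE_i$ fixes $y_0$ and has the effect
\begin{equation}\label{eq:rule}
  y_k\ \longmapsto\ y_k+b_r\,\frac{t_r}{t_k}\,E_iy_{k-1}
  \qquad(1\leq k\leq r)\,.
\end{equation}
For $k<r$, the ratio $t_r/t_k$ is a nonconstant monomial in $\epsilon$. So in
the limit $\epsilon\to0$ this factor changes $y_r$ without disturbing the
lower coefficients. We use this both to construct solutions and to take them
apart.

For a word $w=(i_1,\dots,i_r)$ with $r\leq N$ and for $b\in{\mathbb C}^r$,
define
\begin{equation}\label{eq:product}
  z^{w,b}(x)\ :=\ (1+b_rt_rxE_{i_r})\cdots(1+b_1t_1xE_{i_1})\,e_{\min}\,.
\end{equation}
Such products are familiar from total positivity~\cite{Lu,BFZ,LP}.
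By~\eqref{eq:rule} and induction on $r$, the scaled coefficients of $z^{w,b}$
are real polynomials in $b$ and $\epsilon$, and
\begin{equation}\label{eq:limit}
  y_k\ =\ b_1\cdots b_k\,v_k\qquad\mbox{at }\epsilon=0\,.
\end{equation}

Two propositions will show that these products account for every solution.

\begin{prop}\label{prop:bound}
The scaled coefficients of all solutions are bounded by a constant that is
independent of $t_1>\dots>t_N>0$.
\end{prop}

\begin{prop}\label{prop:factor}
Fix $r\leq N$. Take a sequence of parameters $(t_1,\dots,t_N)$ with
$\epsilon\to0$ and, for each term, an admissible polynomial $z$ of degree $r$
with $z_0=e_{\min}$. Suppose that each of $y_0,\dots,y_r$ has a nonzero
limit. Then, from some term on, $z=z^{w,b}$ for a fixed word $w$ of length
$r$ and a convergent sequence of points $b\in{\mathbb C}^r$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
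Fix a walk $w$ and impose~\eqref{eq:scaled} on $z^{w,b}$. The equation for
$k=0$ holds automatically, leaving $N$ real polynomial equations in
$b\in{\mathbb C}^N$ and $\epsilon$. By~\eqref{eq:limit}, at $\epsilon=0$ they
are
$$
  b_1\cdots b_k\,\ell(v_k)\ =\ (-1)^k\qquad(1\leq k\leq N)\,.
$$
This system has the unique root $b^*$ given by
$b^*_k=-\ell(v_{k-1})/\ell(v_k)$, which is real. The Jacobian matrix at $b^*$
is triangular with nonzero diagonal. By the implicit function theorem, there
is a ball $U\subset{\mathbb C}^N$ centered at $b^*$ in which the equations
have exactly one root $b(\epsilon)$ for every small $\epsilon$, and
$b(\epsilon)\to b^*$ as $\epsilon\to0$. Complex conjugation preserves $U$ and
the equations, so $b(\epsilon)$ is real.

We check that $z^{w,b(\epsilon)}$ comes from a map of degree $q$.
In~\eqref{eq:product}, replace $x$ by $s$ in the $q$ factors with $i_k=n$ and
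by $1$ in the others, and call the result $F(s)$. Each factor is induced by
an invertible matrix, so $F(s)$ is nonzero and decomposable for every
$s\in{\mathbb C}$. We have $D(x)E_i=xE_iD(x)$ for $i<n$ and
$D(x)\,x^nE_n=xE_nD(x)$, so~\eqref{eq:z} turns $F$ into $z^{w,b(\epsilon)}$.
Clearly $\deg F\leq q$, and equality holds because $z^{w,b(\epsilon)}$
satisfies~\eqref{eq:main} and so has degree $N$. Thus each walk gives a real
solution.

As $\epsilon\to0$, the scaled coefficient $y_k$ of this solution tends to a
nonzero multiple of $v_k$. The lines ${\mathbb C}v_0,\dots,{\mathbb C}v_N$
determine $w$, so different walks give different solutions for small
$\epsilon$. By Lemma~\ref{lem:count}, we have $\delta$ real solutions.

Suppose there were a further solution $z$ for each term of a sequence of
parameters with $\epsilon\to0$. By Proposition~\ref{prop:bound}, we may pass
to a subsequence along which every $y_k$ converges. The limits are nonzero,
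as $\ell(y_k)\to(-1)^k$. Proposition~\ref{prop:factor} now gives $z=z^{w,b}$
with $w$ fixed and $b$ convergent. The nonzero vector $z_N$ is a multiple of
both $v_N$ and $e_{\max}$, so $w$ is a walk. The limit of $b$ satisfies the
equations for $w$ at $\epsilon=0$, and hence equals $b^*$. So eventually
$b\in U$ and $b=b(\epsilon)$. Then $z$ is one of the solutions already found,
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Fix a norm on $V$. The admissible polynomials of degree at most $N$ form a
closed cone in a finite-dimensional space. By Lemma~\ref{lem:top}, the
function $\max_j|\ell(z_j)|$ vanishes on this cone only at $0$. Compactness
of the unit sphere gives a constant $C$ such that
$$
  \|z_k\|\ \leq\ C\max_j|\ell(z_j)|
$$
for all $k$ and all $z$ in the cone. Given a solution $z$ and $k\geq1$, apply
this to the admissible polynomial $z(x/t_k)=\sum_jc_jy_jx^j$, where
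$c_j:=t_1\cdots t_j/t_k^{\,j}$. Since $c_j/c_{j-1}=t_j/t_k$, the largest of
the positive numbers $c_j$ is $c_k$. Dividing by it, we obtain
$$
  \|y_k\|\ \leq\ C\max_j|\ell(y_j)|\ =\ C\max_j|g_j(\epsilon)|
  \ \leq\ 2^NC\,.
$$
The remaining coefficient is $y_0=e_{\min}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
We use induction on $r$, the case $r=0$ being trivial, and discard finitely
many terms of the sequence as needed. By Lemma~\ref{lem:top},
$y_r=c\,e_\alpha$. As $y_r$ has a nonzero limit, $\alpha$ is eventually
constant and $c$ converges. Choose $\beta$ so that the coefficient $c'$ of
$e_\beta$ in $y_{r-1}$ has a nonzero limit. By Lemma~\ref{lem:top} again,
$\beta$ arises from $\alpha$ by replacing some $i+1$ with $i\notin\alpha$,
and $e_\beta$ is the only basis vector occurring in $y_{r-1}$ or $y_r$ that
has the factor $e_i$. Therefore
$$
  E_iy_r\ =\ 0\qquad\mbox{and}\qquad E_iy_{r-1}\ =\ \pm c'e_\alpha\,.
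$$
Thus $y_r=b_rE_iy_{r-1}$, where $b_r:=\pm c/c'$ converges.

It follows that the coefficients of $x^{r+1}$ and $x^r$ vanish in the
admissible polynomial $z':=(1-b_rt_rxE_i)z$. Its constant term is $e_{\min}$,
and by~\eqref{eq:rule} its scaled coefficients in degrees $k<r$ have the same
nonzero limits as those of $z$. By induction, $z'$ is a product of the
required form with $r-1$ factors, and $z=(1+b_rt_rxE_i)z'$.
\end{proof}

\section{Further Remarks}

If $L$ osculates the curve $(1,t,\dots,t^{n-1})$ at $t=1$, then it is the
Vandermonde plane of Section~1, and $D(t)L$ osculates the curve at $t$. These
are the planes used in~\cite{So00}. There, each $t_{k+1}$ is taken below a
threshold that depends on $t_1,\dots,t_k$. Theorem~\ref{thm:real} shows that
one bound on the ratios suffices, so the $t_k$ may form a geometric
progression. Some hypothesis on the $t_k$ is needed: for $m=p=2$ and $q=1$,
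Sottile reports distinct positive parameters with no real
solution~\cite[\S4]{So00}.

In that example $N=8$, and the walks are the words
$$
  2,\ \{1,3\},\ \{2,4\},\ \{1,3\},\ 2\,,
$$
with each pair in braces taken in either order. This accounts for $\delta=8$.
The form $\ell$ takes the values $1,-2,1,3,-2,1$ on
$e_{12},e_{13},e_{14},e_{23},e_{24},e_{34}$. For the walk
$(2,1,3,2,4,1,3,2)$, the vectors $v_0,\dots,v_8$ are
$$
  e_{12},\ e_{13},\ e_{23},\ e_{24},\ e_{34},\
  -e_{13},\ -e_{23},\ -e_{24},\ -e_{34}\,.
$$
The corresponding real curve is therefore the product~\eqref{eq:product} with
$b$ close to
$\bigl(\frac12,\frac23,\frac32,2,-\frac12,\frac23,\frac32,2\bigr)$.

We have not used the theorem of~\cite{RRW96,RRW98} that $\delta$ is the
degree of the closure of the space of curves in its Pl\"ucker embedding. Our
$\delta$ solutions are isolated points of a linear section of that variety,
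so their theorem and B\'ezout's inequality show in addition that each has
multiplicity one.

\end{document}
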